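\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cb}{\mathbin{\hat\boxtimes}}
\newcommand{\Tp}{\mathcal T^{\mathrm{poly}}}
\newcommand{\Dp}{\mathcal D^{\mathrm{poly}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
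\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{On global formality beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the global formality theorem of algebraic deformation quantization to a class of isolated singularities which are not complete intersections. The class contains the non-Gorenstein quotients $\mathbb A^d/\mu_m$ with $m\ge3$, and the cones over sufficiently ample embeddings of flag varieties and of K\"ahler--Einstein Fano manifolds. Within this class formality holds in every dimension $d\ge3$ and always fails for $d=2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}

This paper asks whether the global formality theorem survives on varieties whose singularities are worse than complete intersections. We work over $k=\mathbb C$.

For a smooth separated variety $X$ the theorem provides an isomorphism
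\begin{equation}\label{formality}
\Tp_X[1]\cong\Dp_X[1]
\end{equation}
between poly-vector fields and poly-differential operators, in the homotopy category of sheaves of DG-Lie algebras. On cohomology sheaves it induces the Hochschild--Kostant--Rosenberg (HKR) map. The result is due to Kontsevich \cite{Ko1,Ko2} and Yekutieli \cite{Ye}, and Van den Bergh \cite[Thm 1.1]{VdB} gave the canonical construction on which we build. Deformation quantization follows by taking derived global sections and solving the Maurer--Cartan equation. Refinements involving the cup product are in \cite{CVdB,DTT}.

For singular $X$ both sides of \eqref{formality} have to be derived. Then $\Dp_X$ is the sheaf of Hochschild cochains, and $\Tp_X$ is the sum of the duals of the complexes $(\wedge^p\mathbb L_X)[p]$. The HKR map identifies the DG-Lie algebra $\Tp_X[1]$ with the associated graded of $\Dp_X[1]$ for the Hodge filtration. We say that \emph{formality holds for $X$} if there is a filtered isomorphism \eqref{formality} inducing this identification (see \S\ref{splittings}).

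\medskip

The most general result known to us is due to Pridham \cite{Pr}; see also \cite{LSX} for finite dimensional DG-manifolds. He proves formality when $\mathbb L_X$ is perfect, which for a variety means that $X$ is a local complete intersection. Some hypothesis is needed, since Mathieu \cite{Ma} found finite dimensional Poisson algebras without a quantization. For singular toric varieties, quantization and the Gerstenhaber bracket in low degrees were studied by Filip \cite{Fi1,Fi2}.

This suggests that formality might characterize local complete intersections. We show that it does not. Consider the following affine cones of dimension $d\ge2$.
\begin{enumerate}
\item[(a)] The cone $\Spec\bigoplus_{u\ge0}H^0(Y,H^{mu})$. Here $Y$ is a smooth connected projective variety with $H^i(Y,\cO_Y)=0$ for $i>0$ and with $\Aut^0(Y)$ reductive (possibly trivial). The line bundle $H$ is ample, and $m\ge m_0(Y,H)$ for a bound fixed in \S\ref{vanishing}.
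\item[(b)] The quotient $\mathbb A^d/\mu_m$ for the scalar action, where $m\ge3$ and $m\nmid d$.
\end{enumerate}
In (a) one may take for $Y$ a flag variety, a K\"ahler--Einstein Fano manifold or an Enriques surface. None of these cones is Gorenstein, so none is a complete intersection.

\begin{theorem}\label{main}
Let $X$ be a separated variety of dimension $d\ge2$. Assume that every singular point of $X$ is \'etale locally isomorphic to the vertex of a cone of type \textup{(a)} or \textup{(b)}.
\begin{enumerate}
\item If $d\ge3$ then formality holds for $X$, by an isomorphism which extends Van den Bergh's isomorphism on the smooth locus. If all singular points are of type \textup{(b)} then it can be chosen to induce the HKR map on cohomology sheaves.
\item If $d=2$ and $X$ is singular then formality fails for $X$.
\end{enumerate}
\end{theorem}

For example the main theorem of \cite{VdB} holds, with both sides derived, for the weighted projective space $\mathbb P(1,1,1,m)$ if $m\ge4$. It fails for $\mathbb P(1,1,m)$ if $m\ge3$.

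Theorem \ref{main} is not a classification of the singularities for which formality holds. In particular we do not treat non-reductive automorphism groups, or the quotients $\mathbb A^d/\mu_m$ with $m=2$ or $m\mid d$.

\medskip

The proof of (1) starts from the known isomorphism on the punctured cone. The obstructions to extending it over the vertex take values in local cohomology, where degree plus weight is bounded above by an integer $s$. For the Hochschild classes created by the singularity we show that degree plus weight is bounded below by the same $s$. When $s\ge2$ this kills the obstructions, provided that one first eliminates the constants, the linear functions and the linear vector fields.

The paper is organized as follows. In \S\ref{reminder} we recall the definitions and the smooth case. In \S\ref{lifting} we prove an abstract lifting result for $L_\infty$-morphisms, and in \S\ref{vanishing} the two bounds. These are combined in \S\ref{cones}. In \S\ref{surfaces} we exhibit an obstruction for surfaces, and in \S\ref{global} we deduce Theorem \ref{main}.

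\section{Notations and conventions}

Complexes are graded cohomologically. They often carry a second grading, called the \emph{weight}, and $M_e$ denotes the part of weight $e$. An element of degree $i$ and weight $e$ has \emph{level} $i+e$. Thus the shift $[1]$ lowers levels by one. Representations of algebraic groups are rational. We write an $L_\infty$-morphism $\Phi:\fg\to\fh$ as a map $S^{>0}(\fg[1])\to\fh[1]$ of degree zero, with components $\Phi_n$.

Let $C\to\Spec B$ be a map of affine schemes and let $\Omega_C$ be the De Rham complex of $C$. For a finitely generated $B$-module $M$ we let $\Omega_C\cb M$ be the completion of $\Omega_C\otimes M$ along the graph of the map. For general $M$ we take the direct limit over the finitely generated submodules. This is a complex of $B$-modules, with $B$ acting on the second factor. Multilinear maps of $B$-modules which are differential operators in each argument extend to these completions, and also along \'etale base change.

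\section{Reminder on poly-vector fields and poly-differential operators}\label{reminder}

\subsection{General definitions}

For a commutative DG-algebra $B$ let $T(B)$ be the complex of graded anti-symmetric multiderivations. Let $D(B)$ be the complex of Hochschild cochains which are differential operators in each argument. We use direct sum totalizations and normalized cochains, so that $1$ is central in the DG-Lie algebras $T(B)[1]$ and $D(B)[1]$. The versions with values in a module $M$ are written $T(B,M)$ and $D(B,M)$.

The complex $D(B)$ has a natural Hodge decomposition $\bigoplus_{p\ge0}D_{(p)}$, in which $D_{(p)}$ involves only cochains with at least $p$ arguments \cite{GS}. We give $D_{(p)}$ and the $p$-vector fields \emph{Hodge degree} $p-1$. The Gerstenhaber bracket does not increase the Hodge degree \cite{BW}, so $D(B)[1]$ is a filtered DG-Lie algebra. The HKR map $I:T(B)\to D(B)$ preserves the Hodge degree and commutes with brackets by functions. It defines a morphism of DG-Lie algebras $T(B)[1]\to\gr D(B)[1]$.

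Let $A$ be a finitely generated algebra. A \emph{resolution} is a quasi-isomorphism $R\to A$, where $R^0$ is smooth and $R$ is free over $R^0$ with finitely many generators in each negative degree. Then $I:T(R)\to D(R)$ is a quasi-isomorphism, and so are the surjections $T(R)\to T(R,A)$ and $D(R)\to D(R,A)$. All these complexes compute $\HH^*(A)$.

Up to coherent homotopy $T(R)[1]$ and $D(R)[1]$ are independent of $R$ and functorial for \'etale maps of $A$; see \cite[\S2]{Pr}. The comparison along a map of algebras is made through the DG-Lie algebra of pairs of operators compatible with that map. In this way one obtains $\Tp_X$ and $\Dp_X$ on the small \'etale site of any variety $X$. On the smooth locus they are quasi-isomorphic to the classical sheaves.

\subsection{Splittings}\label{splittings}

A \emph{splitting} on $X$ is a morphism $\Tp_X[1]\to\Dp_X[1]$ in the $\infty$-category of sheaves of filtered DG-Lie algebras, together with a homotopy between its associated graded and $I$. It is automatically invertible. Formality holds for $X$ if a splitting exists. Direct image then gives \eqref{formality} for the Zariski topology as well.

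Being a fiber of a map between sheaves of mapping spaces, splittings form an \'etale sheaf of spaces. A filtered $L_\infty$-morphism of presheaves whose associated graded is $I$ defines a splitting, by the bar-cobar construction as in \cite[\S9.5]{VdB}.

\subsection{The smooth case}\label{smooth}

Kontsevich's morphism $\cU$ for $\mathbb A^d$, or for the formal disc, has the following properties.
\begin{enumerate}
\item[(K1)] $\cU_1=I$. The $\cU_n$ are poly-differential operators which commute with affine coordinate changes.
\item[(K2)] For $n\ge2$, $\cU_n$ vanishes if all arguments are vector fields, or if one of them is an affine vector field.
\item[(K3)] $\cU$ takes values in normalized cochains. For $n\ge2$, $\cU_n$ vanishes if one argument is a constant, or if all arguments but at most one are functions.
\end{enumerate}
For (K1) and (K2) see \cite[\S7]{Ko1}. Property (K3) is read off from the graphs. An isolated vertex forces the weight to vanish, for dimension reasons. A graph contributing to $\cU_{n+1}(f_1,\dots,f_n,\alpha)$, with $\alpha$ a $p$-vector field, needs $p$ edges with distinct targets, but only $n+(p-2n)$ targets are available.

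We recall the construction of \cite[\S\S6, 9.1, 9.2]{VdB}. Let $U$ be a smooth $d$-dimensional open subset of $\Spec A$. Let $U^{\rm coord}$ be its scheme of formal coordinate systems and put $U^{\rm aff}=U^{\rm coord}/\mathrm{GL}_d$. Let $C$ be an affine scheme with a map to $U^{\rm aff}$, and let $C'\to C$ be the pullback of $U^{\rm coord}$. Taylor expansion gives
\begin{equation}\label{taylor}
\Omega_{C'}\cb A\cong(\Omega_{C'}[[t_1,\dots,t_d]],\,d+\omega_{MC}).
\end{equation}
Extend $\cU$ linearly over $\Omega_{C'}$ and twist it by the Maurer--Cartan form $\omega_{MC}$. The result descends to an $L_\infty$-morphism
\begin{equation}\label{V}
\cV:\Omega_C\cb T(A)[1]\to\Omega_C\cb D(A)[1],\qquad
\cV_n=\sum_{j\ge0}\frac1{j!}\,\cU_{n+j}(\omega_{MC}^j,-).
\end{equation}
It is natural in $C$ and poly-differential over $A$. Counting arguments shows that the $j$th term lowers the Hodge degree by at least $n+j-1$. Hence $\cV$ is filtered and $\gr\cV=I$.

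If $C\to U$ is a Zariski locally trivial bundle of affine spaces then, locally on $U$, the complex $\Omega_C\cb\cO_U$ is a resolution of $\cO_U$. This is \cite[Thm 6.6.1]{VdB}, whose proof applies to any such bundle. Taking $U$ affine and $C=U^{\rm aff}$ one obtains a splitting which is natural for \'etale maps. It is therefore defined on every smooth variety, and we call it the \emph{canonical} splitting.

\section{Lifting $L_\infty$-morphisms}\label{lifting}

Let $G$ be a connected reductive group with Lie algebra $\fa$. We assume that a central $\mathbb G_m\subset G$ defines the weights. Let $A_1$ be a finite dimensional representation of weight one, and put
\[
\fb=\fa\ltimes(k\oplus A_1)[1],\qquad \fb_0=\fa\oplus k[1].
\]
The enveloping algebra $\Lambda=\wedge A_1$ of the abelian Lie algebra $A_1[1]$ lies in level zero.

A \emph{$\fb$-algebra} is a $G$-equivariant DG-Lie algebra containing $\fb$, in which $k[1]$ is central and $\ad\fa$ is the differentiated $G$-action. It comes with a decomposition into $G$-stable subcomplexes by Hodge degrees $\ge-1$, and the bracket does not increase the Hodge degree. We require $\fa$ to have Hodge degree $0$ and $(k\oplus A_1)[1]$ to have Hodge degree $-1$.

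Fix the following data.
\begin{itemize}
\item $\fb$-algebras $\fn\subset\fg$ whose bracket preserves the Hodge degree.
\item A surjection of $\fb$-algebras $\rho:\fh\to\bar\fh$, preserving the Hodge degree, with kernel $K$.
\item An equivariant map of DG-$\fb$-modules $I:\fg\to\fh$, which is the identity on $\fb$, preserves the Hodge degree and is a Lie morphism to $\gr\fh$.
\end{itemize}
An equivariant map $\Phi:S^{>0}(\fg[1])\to\fh[1]$ of degree zero is \emph{admissible} if $\Phi-I$ strictly lowers the Hodge degree and vanishes whenever an argument is in $\fb_0$. It is \emph{strongly admissible} if $\Phi-I$ also vanishes whenever all arguments but at most one are in $\fb$. In that case $\Phi_1=I$. We use the same words for maps with source $\fn$ or target $\bar\fh$.

\begin{proposition}\label{lift}
Assume that one of the following holds.
\begin{enumerate}
\item[(i)] $K$ is acyclic.
\item[(ii)] For some $s\ge2$, $H(\fn/\fb)$ lies in levels $\ge1$ and $H(\fg/\fn)$ lies in levels $\ge s-1$. Moreover $\gr K$ is quasi-isomorphic, as an equivariant DG-$\Lambda$-module, to a module with a complete descending filtration whose quotients have the form $\Hom(\Lambda,Z)$, with $H(Z)$ in levels $\le s-1$.
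\end{enumerate}
Let $\bar\Phi:\fg\to\bar\fh$ be an admissible $L_\infty$-morphism. Then every admissible $L_\infty$-morphism $\fn\to\fh$ lifting $\bar\Phi|_\fn$ extends to an admissible $L_\infty$-morphism $\fg\to\fh$ lifting $\bar\Phi$. The same holds with ``strongly admissible'' throughout.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the complex of equivariant Chevalley--Eilenberg cochains $S(\fg[1])\to\gr K[1]$ which vanish on $S(\fn[1])$ and whenever an argument is in $\fb_0$. Following Hochschild and Serre \cite{HS}, let $\mathcal C^{(r)}$ be the subcomplex of cochains vanishing on $S^{<r}(\fg[1])\cdot S(\fb[1])$. This is a complete filtration with $\mathcal C^{(0)}=\mathcal C$. We claim that
\begin{equation}\label{H1}
H^1(\mathcal C^{(r)})=0\qquad\text{for all }r.
\end{equation}
It suffices to prove that $H^1$ vanishes for the successive quotients. These are
\[
\Hom_G\bigl(S(A_1[2])\otimes M_r,\gr K[1]\bigr),\qquad
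M_r=S^r((\fg/\fb)[1])/S^r((\fn/\fb)[1]),
\]
with the Chevalley--Eilenberg differential of $A_1[1]$. Filtering by the degree in $S(A_1[2])$ shows that they depend on the $\Lambda$-module $\gr K$ only up to quasi-isomorphism. This settles case (i).

In case (ii) we may now assume $\gr K=\Hom(\Lambda,Z)$. By exactness of the Koszul complex the quotient is then quasi-isomorphic to $\Hom_G(M_r,Z[1])$. The complex $M_r$ has a finite filtration with quotients
\[
S^i((\fg/\fn)[1])\otimes S^{r-i}((\fn/\fb)[1]),\qquad 1\le i\le r.
\]
Their cohomology lies in levels $\ge i(s-2)\ge s-2$, whereas $H(Z[1])$ lies in levels $\le s-2$. An equivariant map of degree one raises the level by one. As $G$ is reductive, \eqref{H1} follows.

Using equivariant complements, choose an admissible map $\Phi$ which lifts $\bar\Phi$ and has the prescribed restriction to $\fn$. Let $e=d\Phi+\frac12[\Phi,\Phi]$ be its failure to be an $L_\infty$-morphism, computed in the convolution DG-Lie algebra. Then $e$ takes values in $K[1]$ and vanishes on $S(\fn[1])$. It also vanishes if an argument is in $\fb_0$, because the equation then only expresses the equivariance of $\Phi$, or the fact that $1$ is central.

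Since $I$ is a Lie morphism to $\gr\fh$, the map $e$ lowers the Hodge degree by at least $j$ for some $j\ge1$. By the Bianchi identity $de+[\Phi,e]=0$, its component $e_j$ of Hodge degree $-j$ is a cocycle of degree one in $\mathcal C$. By \eqref{H1} it is the coboundary of a cochain $c$, which we may take of Hodge degree $-j$. The failure of $\Phi-c$ lowers the Hodge degree by at least $j+1$. Now repeat. On given arguments the corrections eventually vanish, as Hodge degrees in $\fh$ are bounded below. The limit is the required morphism.

In the strongly admissible case we start with a strongly admissible $\Phi$. Then $e_j\in\mathcal C^{(2)}$, because $I$ is $\fb$-linear, and we take $c\in\mathcal C^{(2)}$.
\end{proof}

\section{A vanishing result}\label{vanishing}

Write a cone of type (a) or (b) as $\Spec A$ with $A=\bigoplus_{u\ge0}H^0(Y,L^u)$. Let $\fm$ be the ideal of the vertex, let $U$ be the complement of the vertex, and put $n=d-1=\dim Y$. In case (a) we have $L=H^m$ and we put $j=1$. In case (b) we have $(Y,L)=(\mathbb P^n,\cO(m))$ and we put $j=\lceil d/m\rceil$. In both cases let
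\[
s=d-j.
\]
Note that $s\ge2$ if and only if $d\ge3$.

Let $\mathcal I$ be the ideal of the diagonal in $Y\times Y$. Choose a left resolution of $\mathcal I$ whose term in degree $-a$ is an external product $E_a\boxtimes F_a$ of vector bundles. We need that $A$ is generated by $A_1$, and the following conditions.
\begin{enumerate}
\item[(V1)] $R\Gamma(Y,L^u)=A_u$ for $u>-j$.
\item[(V2)] $H^q(Y,\Omega^p_Y\otimes\omega_Y\otimes L^j)=0$ for $q>0$ and all $p$.
\item[(V3)] There is $\lambda\in[0,1]$ such that, for each of the line bundles $N=L$, $\omega_Y\otimes L^j$, $\omega_Y\otimes L^{j+1}$,
\[
H^q(Y,F_a\otimes N\otimes E_b)=0\qquad\text{if }q>\lambda a+(1-\lambda)b.
\]
\end{enumerate}
In case (a) take $\lambda=1/2$. Then (V3) concerns only the finitely many pairs with $a+b<2n$. Hence all conditions hold for large $m$, by Serre vanishing and the hypothesis on $H^*(Y,\cO_Y)$. We fix $m_0(Y,H)$ such that for $m\ge m_0$ they hold and $h^0(\omega_Y\otimes L)>1$. The last condition ensures that $A$ is not Gorenstein.

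In case (b) each $N$ is $\cO(r)$ with $r\ge1$, because $m\nmid d$. Conditions (V1) and (V2) follow from Bott's formulas. For (V3) we take $\lambda=0$ and Beilinson's resolution \cite{Be}, with $E_a=\cO(-a-1)$ and $F_a=\Omega^{a+1}(a+1)$. The vanishing holds since $F_a(1)$ is $0$-regular.

\begin{proposition}\label{bounds}
\begin{enumerate}
\item If $H^i_\fm(A)_e\ne0$ then $e\le-j$ and $i+e\le s$.
\item If $e\le-j$ and $\HH^i(A)_e\ne0$ then $i+e\ge s$.
\item In case \textup{(b)} the HKR map identifies $T(A)$ with $\bigoplus_{e>-j}\HH^*(A)_e$.
\end{enumerate}
\end{proposition}

The proof of (2) is a cyclic version of the use of partial diagonals in proofs of the Koszul property, as in \cite{IM}.

\begin{proof}
Part (1) follows from (V1) and $i\le d$.

Let $B_u$ be the weight $u$ part of the reduced bar construction of $A$. The bar resolution of $A$ restricts to a $\mathbb G_m$-equivariant resolution $\mathcal B$ of the diagonal on $U\times U$, with terms $B_u\otimes\cO_{U\times U}$. The terms with $u<w$ form a subcomplex $\mathcal B_{<w}$. The restriction of $\mathcal B/\mathcal B_{<w}$ to the diagonal descends to a complex $\mathcal Q_w$ on $Y$, with terms $B_u\otimes L^{-u}$ for $u\ge w$. It has bounded coherent cohomology.

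Put $w=1-j-e$. Then $A_{u+e}=0$ for $u<w$, and (V1) applies to $L^{u+e}$ for $u\ge w$. So the weight $e$ part of the Hochschild complex is
\begin{equation}\label{HHQ}
\prod_{u\ge w}\Hom(B_u,A_{u+e})\cong\RHom_Y(\mathcal Q_w,L^e).
\end{equation}
If $e>-j$ then $\mathcal B_{<w}=0$, and this complex computes $H^*(U,\wedge^*\mathcal T_U)_e$. In case (b) we have
\[
H^q(U,\wedge^p\mathcal T_U)_e=\wedge^pk^d\otimes H^q(\mathbb P^n,\cO(p+em)).
\]
This is zero if $q>0$ and $e>-j$. It is also zero if $q=0$ and $e\le-j$, as $jm>d$. Since $T(A)=H^0(U,\wedge^*\mathcal T_U)$ we obtain (3).

Now let $e\le-j$, so that $w\ge1$. By \eqref{HHQ} and Serre duality, (2) is equivalent to
\begin{equation}\label{goal}
H^q(Y,\omega_Y\otimes L^{w+j-1}\otimes\mathcal Q_w)=0\qquad\text{for }q>-w.
\end{equation}
Number the factors of $Y^{w+1}$ from $0$ to $w$ and define an object on $Y\times Y$ by
\[
\cE_w=Rp_{0,w*}\bigl(\mathcal I_{01}\otimes L_1\otimes\mathcal I_{12}\otimes\cdots\otimes L_{w-1}\otimes\mathcal I_{w-1,w}\bigr).
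\]
Put also $\cE_0=\cO_\Delta\otimes L^{-1}$. Replace each $\mathcal I$ by the complex $\cO\to\cO_\Delta$. The diagonals involved meet transversally, so by (V1) the object $\cE_w[w]$ is the cone of the augmentation
\[
\mathcal P_w=\bigoplus_{\substack{l+u+r=w-1\\ l,u,r\ge0}}B_u\otimes(L^l\boxtimes L^r)\longrightarrow\cO_\Delta\otimes L^{w-1}.
\]
Here $\mathcal P_w$ has the two-sided bar differential.

Pull back to $U\times U$, where $L\boxtimes\cO$ and $\cO\boxtimes L$ are trivialized. Raising $l$, respectively $r$, by one gives two chain maps $\mathcal P_{w-1}\to\mathcal P_w$. Their difference is injective with cokernel $\mathcal B_{<w}$. On the targets of the augmentations the corresponding difference is, up to a unit, multiplication by $1-z$ on $\cO_{U\times_YU}=\cO_U[z^{\pm1}]$. This is injective, and its cokernel is the structure sheaf of the diagonal of $U$. Taking cones, restricting to the diagonal in the derived sense and descending to $Y$, we obtain a distinguished triangle
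\[
L\otimes\Delta^*\cE_{w-1}[w-1]\to\Delta^*\cE_w[w]\to L^{w-1}\otimes\mathcal Q_w\to.
\]
Thus \eqref{goal} follows if $R\Gamma(Y,M\otimes\Delta^*\cE_w)$ lies in degrees $\le0$ in two cases: for $M=\omega_Y\otimes L^j$ and $w\ge1$, and for $M=\omega_Y\otimes L^{j+1}$ and $w\ge0$.

For $w=0$ this follows from (V2). For $w\ge1$ replace each $\mathcal I$ by its chosen resolution. We get a convergent spectral sequence whose terms are the cohomology groups of
\[
\bigotimes_{i\in\mathbb Z/w}R\Gamma(Y,F_{a_{i-1}}\otimes N_i\otimes E_{a_i})[a_i],
\]
where $N_0=M$ and $N_i=L$ otherwise. By (V3) they lie in degrees at most
\[
\sum_{i\in\mathbb Z/w}\bigl(\lambda a_{i-1}+(1-\lambda)a_i-a_i\bigr)=0.\qedhere
\]
\end{proof}

\section{Formality for cones}\label{cones}

We keep the notation of \S\ref{vanishing}. The aim of this section is the local form of Theorem \ref{main}(1).

\begin{theorem}\label{local}
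If $d\ge3$ then the canonical splitting on $U$ extends to $\Spec A$. In case \textup{(b)} there is an extension inducing the HKR map on cohomology sheaves.
\end{theorem}

\subsection{Equivariant models}

Let $G$ be the identity component of the group of graded automorphisms of $A$. Its Lie algebra is $\fa=\Der(A)_0$. As $H^1(Y,\cO_Y)=0$, the group $G$ is an extension of $\Aut^0(Y)$ by $\mathbb G_m$, so it is reductive.

Choose an equivariant minimal resolution $R=\Sym(V)$ of $A$, and put $S=R^0=\Sym(A_1)$. By minimality $V^{-i}$ has weights $\ge i+1$. From now on we replace $T(R)$, $D(R)$ and $D(R,A)$ by their subcomplexes of $G$-finite vectors. This does not change the cohomology: the projectors on isotypical components act on these complexes, and all vectors of $T(R,A)$ are $G$-finite.

Let $P$ stand for either $T$ or $D$, and put
\[
N_P=P(R)\times_{P(R,A)}P(A).
\]
This is the complex of compatible pairs of operators, and $N_P[1]$ is a DG-Lie algebra. The map $N_P\to P(A)$ is a surjective quasi-isomorphism. The map $N_P\to P(R)$ is a quasi-isomorphism away from the vertex, by the HKR theorem on $U$. These are maps of complexes of $S$-modules, and all brackets are bidifferential over $S$.

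\subsection{Sections over the punctured cone}

We use Jouanolou's torsor
\[
C=\{(x,f)\in\Spec A\times A_1\mid f(x)=1\}.
\]
It is an affine $G$-variety and a bundle of affine spaces over $U$. For an equivariant $S$-module $M$ let $M^\circ$ be the complex of $G$-finite vectors in $\Omega_C\cb M$.

\begin{lemma}\label{circ}
The functor $M\mapsto M^\circ$ is exact and kills modules supported at the vertex. If $M$ is an $A$-module then $M^\circ$ computes $R\Gamma(U,M)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is finitely generated. Exactness follows from the Artin--Rees lemma and the reductivity of $G$. The graph of $C\to\Spec S$ misses $C\times\{0\}$, which gives the second claim.

By \S\ref{smooth} the sheaves $\Omega^i_C\cb\cO_U$ form a finite resolution of $\cO_U$. They are flat, so we still have a resolution after tensoring with $M$. Its terms have no higher cohomology because $C$ is affine. Passing to $G$-finite vectors does not change the cohomology, since $H^*(U,M)$ is a rational representation.
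\end{proof}

We obtain maps
\[
P(R)\to P(R)^\circ\xleftarrow{\ \sim\ }N_P^\circ\xrightarrow{\ \sim\ }P(A)^\circ,
\]
of which the last two are quasi-isomorphisms. We turn this zigzag into a surjection. Let $\tilde P$ consist of the quadruples
\[
(x,\gamma,y,\gamma')\in P(R)\times P(R)^\circ[\tau,d\tau]\times N_P^\circ\times P(A)^\circ[\tau,d\tau]
\]
such that $\gamma(0)$ is the image of $x$, and $\gamma(1)$ and $\gamma'(0)$ are the images of $y$. The projection $\tilde P\to P(R)$ is a quasi-isomorphism. Constant paths embed $N_P$ in $\tilde P$. Evaluation of $\gamma'$ at $1$ is a surjection of DG-Lie algebras
\[
\rho:\tilde P[1]\to P(A)^\circ[1],
\]
whose kernel we call $K_P$. All these constructions commute with $I$.

\begin{lemma}\label{kernel}
The cohomology of $K_T$ and $K_D$ has negative weights. The $\Lambda$-module $\gr K_D$ satisfies the condition in Proposition \ref{lift}\textup{(ii)}.
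\end{lemma}

\begin{proof}
The map $I:K_T\to\gr K_D$ is a $\Lambda$-linear quasi-isomorphism. In turn $K_T$ is $\Lambda$-linearly quasi-isomorphic to the cone of $T(R,A)\to T(R,A)^\circ$. As a graded module
\[
T(R,A)=\Hom(\Lambda,A\otimes Q),\qquad Q=\Sym(V^{<0}[1])^*.
\]
The graded dual $Q$ is finite dimensional in each degree, and its weights and levels are $\le0$. The differential strictly raises the degree in $Q$.

Filtering by this degree gives a filtration of the cone which is finite in each total degree. Its quotients are $\Hom(\Lambda,Z)$, where $Z$ is the tensor product of a homogeneous part of $Q$ with the cone of $A\to A^\circ$. By Lemma \ref{circ} the latter cone has cohomology $H^*_\fm(A)[1]$. Now apply Proposition \ref{bounds}(1).
\end{proof}

\subsection{Making the group action inner}

The map $U^{\rm aff}\to U$ is a tower of torsors under equivariant vector bundles. Since $C$ is affine and $G$ is reductive, there is an equivariant lift $C\to U^{\rm aff}$. Then \eqref{V} gives an equivariant $L_\infty$-morphism
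\[
\cV:T(A)^\circ[1]\to D(A)^\circ[1].
\]
In case (b) we take the lift given by the affine coordinates of $\mathbb A^d$. Then $\omega_{MC}$ takes values in affine vector fields. By (K1) and (K2), $\cV$ is the $\Omega_C$-linear extension of the morphism $\cU:T(A)[1]\to D(A)[1]$ obtained by taking $\mu_m$-invariants.

We cannot yet apply \S\ref{lifting}, because the adjoint action of $\fa$ does not see the action of $G$ on $C$. Let $\fc$ be the acyclic DG-Lie algebra spanned by symbols $\iota_v$ and $L_v=d\iota_v$, linear in $v\in\fa$, with the Cartan relations. It acts on $\Omega_C$ by contractions and Lie derivatives. Hence it acts by derivations on $P(A)^\circ[1]$ and $\tilde P[1]$, the action on $P(R)$ being trivial.

In the semidirect products the element $v^\natural=L_v+v$ acts by the differentiated $G$-action. Embedding $\fa$ by $v\mapsto v^\natural$, we obtain $\fb$-algebras
\[
\fg=\fc\ltimes\tilde T[1],\qquad\fh=\fc\ltimes\tilde D[1],\qquad\bar\fh=\fc\ltimes D(A)^\circ[1],
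\]
in which $\fc$ has Hodge degree zero. The kernel of $\fh\to\bar\fh$ is $K_D$.

\begin{lemma}\label{inner}
Extend $\cV$ by the identity of $\fc$, with higher components which vanish if an argument is $\iota_v$ or $v^\natural$. The result is an $L_\infty$-morphism $\fc\ltimes T(A)^\circ[1]\to\bar\fh$. The composition $\bar\Phi=\cV\rho:\fg\to\bar\fh$ is admissible, and strongly admissible in case \textup{(b)}.
\end{lemma}

\begin{proof}
The group $G$ acts on $C'$. Let $\fc'$ be a second copy of $\fc$, spanned by $\iota_v$ and $\ell_v=d\iota_v$. Let it act through the coefficients on the untwisted DG-Lie algebras
\[
\mathfrak t=\Omega_{C'}\mathbin{\hat\otimes}T(k[[t]])[1],\qquad
\mathfrak d=\Omega_{C'}\mathbin{\hat\otimes}D(k[[t]])[1].
\]
The linear extension of $\cU$ commutes with this action. So it extends to $\fc'\ltimes\mathfrak t\to\fc'\ltimes\mathfrak d$ by the identity of $\fc'$, with higher components vanishing on $\fc'$. These two properties persist after twisting by $\omega_{MC}$.

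The isomorphism \eqref{taylor} commutes with $\iota_v$. It is also equivariant, with $G$ fixing the $t_i$. Hence $\iota_v\mapsto\iota_v$ and $v^\natural\mapsto\ell_v$ define an embedding of graded Lie algebras
\[
\fc\ltimes T(A)^\circ[1]\to(\fc'\ltimes\mathfrak t)_{\omega_{MC}},
\]
and likewise for $D$. We check that it respects the differentials. The element $\ell_v$ is closed because $\omega_{MC}$ is invariant. The two differentials of $\iota_v$ are $\ell_v-v$ and $\ell_v+[\omega_{MC},\iota_v]$. Both act on \eqref{taylor} as the commutator of the differential with $\iota_v$. Their difference is a vector field acting by zero, so it vanishes.

The twisted morphism therefore restricts to the required one. It fixes $v^\natural$, and by (K2) it fixes $v$, so it is the identity on $\fc$. The admissibility statements follow from $\gr\cV=I$ and (K3).
\end{proof}

\subsection{Extension over the vertex}

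\begin{proposition}\label{Phi}
If $d\ge3$ there is a filtered, weight preserving $L_\infty$-morphism $\Phi:\tilde T[1]\to\tilde D[1]$ with $\gr\Phi=I$ and $\rho\Phi=\cV\rho$. In case \textup{(b)} we may take $\Phi_1=I$.
\end{proposition}

\begin{proof}
It is enough to lift $\bar\Phi$ to a (strongly) admissible morphism $\fg\to\fh$. Such a lift maps $\tilde T[1]$ to $\tilde D[1]$, as one sees after applying $\rho$. Note that $H(\fg)=\HH^*(A)[1]$ and that $s\ge2$.

In case (a) let $\fn$ be the part of $\fg$ of weight $\ge0$. The cohomology of $\fn$ in levels $\le0$ consists of $A_0$, $A_1$ and $\Der(A)_0$, so it equals $\fb$. Hence $H(\fn/\fb)$ lies in levels $\ge1$. By Proposition \ref{bounds}(2), $H(\fg/\fn)$ lies in levels $\ge s-1$.

By Lemma \ref{kernel} the complex $K_D$ is acyclic in weights $\ge0$. So Proposition \ref{lift}(i), applied to $\fb\subset\fn$ and to the parts of $\fh$ and $\bar\fh$ of weight $\ge0$, gives a lift on $\fn$. Proposition \ref{lift}(ii) extends it to $\fg$.

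In case (b) let $\fn=\fc\times N_T[1]$, so that $H(\fn)=T(A)[1]$. A nonzero $p$-vector field of weight $e$ has $e\ge-p/m$. Since $m\ge3$, this gives $e\ge0$ if $p\le1$, and $p+e\ge2$ if $p\ge2$. So again $H(\fn/\fb)$ lies in levels $\ge1$. By Proposition \ref{bounds}(2,3), $H(\fg/\fn)$ lies in levels $\ge s-1$.

The restriction of $\bar\Phi$ to $\fn$ factors through $\fc\times D(A)[1]$, by means of $\mathrm{id}\times\cU$. Proposition \ref{lift}(i) lifts it to $\fc\times N_D[1]\subset\fh$, and Proposition \ref{lift}(ii) extends this lift to $\fg$. Both lifts can be taken strongly admissible.
\end{proof}

\subsection{Passing to sheaves}

We do not know that $\Phi$ is poly-differential, so we sheafify it by means of completions.

\begin{proof}[Proof of Theorem \ref{local}]
For a complex $M$ with weights and Hodge degrees, let $\hat M$ consist of the series $\sum_{e\gg-\infty}m_e$, formed separately in each degree and Hodge degree. This is an exact functor. Filtered multilinear maps which preserve the weight extend to the completions.

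Let $W\to\Spec S$ be \'etale and affine, with fiber $W_0$ over the vertex. Write $M(W)=\cO(W)\otimes_SM$. The presheaves $\tilde T(W)$ and $\tilde D(W)$ represent $\Tp$ and $\Dp$ of $\Spec A$. Each point of $W_0$ gives a map $M(W)\to\hat M$, and by continuity these maps commute with weight preserving poly-differential operators. So we may define presheaves of DG-Lie algebras $P^\sharp[1]$ by
\[
P^\sharp(W)=P(A)^\circ(W)\times_{\prod_{W_0}\widehat{P(A)^\circ}}\prod_{W_0}\widehat{\tilde P}.
\]

The natural map $\tilde P(W)\to P^\sharp(W)$ is a quasi-isomorphism in each Hodge degree. Indeed both sides surject onto $P(A)^\circ(W)$, and the map on kernels is a shift of $K_P(W)\to\prod_{W_0}\hat K_P$. By Lemma \ref{kernel} the weights of $H(K_P)$ are bounded above. So this module is supported at the vertex and equal to its completion, and both kernels have cohomology $\prod_{W_0}H(K_P)$.

The \'etale extension of $\cV$ and the completion of $\Phi$ together define a filtered $L_\infty$-morphism of presheaves $T^\sharp[1]\to D^\sharp[1]$. Its associated graded is $I$, and in case (b) its linear part is $I$. This is the desired splitting.

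If $W_0$ is empty then the morphism is just $\cV$. Let $W'=W\times_{\Spec S}\Spec A$, which is now \'etale over $U$. The maps
\[
P(A)^\circ(W)\to\Omega_{C\times_UW'}\cb P(\cO(W'))\leftarrow\Omega_{(W')^{\rm aff}}\cb P(\cO(W'))
\]
are natural quasi-isomorphisms under $P(\cO(W'))$, and they commute with $\cV$ and $I$. Hence our splitting restricts to the canonical one on $U$.
\end{proof}

\section{The two-dimensional case}\label{surfaces}

In this section $A=k[u,v]^{\mu_m}$ with $m\ge3$. We show that the Hodge filtration cannot be split even on cohomology. The mechanism is the discrepancy between commutators and Poisson brackets which underlies the theorem of Groenewold and van Hove. A related failure of the Hodge decomposition for necklace brackets is discussed in \cite{BRZ}.

\subsection{The Koszul dual}

The algebra $A$ is Koszul, with generators $x_i=u^{m-i}v^i$. Its dual $A^!$ has odd generators $\xi_0,\dots,\xi_m$. The relations are the coefficients of $\zeta^2$, where
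\[
\zeta=\sum_i\xi_i\tau^{m-i}.
\]
All commutators and derivations below are graded. We have $A^!=U\fl$, where $\fl$ is the Lie algebra generated by the $\xi_i$. Symmetrization gives $A^!=\bigoplus_pS^p\fl$, and $\ad\fl$ preserves the summands. We use two standard consequences of Koszul duality (compare \cite{Ke}).

First, the Lie algebra
\[
\mathfrak o=\bigoplus_{n\ge-1}\HH^{n+1}(A)_{-n}
\]
is the Lie algebra of outer derivations of $A^!$. Its part of Hodge degree $p-1$ is given by the derivations which send the $\xi_i$ to $S^p\fl$. Indeed, the shifted Hochschild complex is the cone of $\ad:\Omega\to\Der(\Omega)$, where $\Omega$ is the cobar construction on the graded dual of $A$. This is the enveloping algebra of a free DG-Lie algebra resolving $\fl$, and the Hodge decomposition is induced by symmetrization in $\Omega$.

Second, $A\otimes A^!$ with the differential $[\sum x_i\otimes\xi_i,-]$ computes $\HH^*(A)$, the degree being the length of words in $A^!$. Since $A[x_m^{-1}]$ is smooth of dimension two,
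\begin{equation}\label{exact}
(A^![\tau],[\zeta,-])\text{ is exact in lengths }\ge3.
\end{equation}

The relations show that $A^!$ is spanned by the monomials $\xi_0^\epsilon w\,\xi_m^{\epsilon'}$, where $\epsilon,\epsilon'\in\{0,1\}$ and $w$ is a word in $\xi_1,\dots,\xi_{m-1}$. They form a basis, because the Hilbert series of $A^!$ is $(1+t)^2/(1-(m-1)t)$.

Let $\partial_i$ be the odd derivation with $\partial_i\xi_j=\delta_{ij}$. It maps $S^p\fl$ to $S^{p-1}\fl$. The common kernel of $\partial_0$ and $\partial_m$ is the free algebra $F=k\langle\xi_1,\dots,\xi_{m-1}\rangle$, whose center is $k$. Applying $\partial_0$ and $\partial_m$, we see that the center of $A^!$ vanishes in lengths $\ge3$.

Put $\eta=\xi_1$. Then $[\xi_0,\eta]=0$ and $[\xi_0,\xi_2]=-\eta^2$. As $\eta^2\in\fl$, for odd $n$ we have
\begin{equation}\label{pure}
\eta^n,\ \xi_0\eta^{n-1}\in S^{(n+1)/2}\fl.
\end{equation}
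We give $\xi_i$ \emph{defect} $i-1$. Length and defect together describe the action of the diagonal torus of $\mathrm{GL}_2$.

\subsection{Some derivations}

If $[c,\xi_0]=0$ then the formula $D_c\zeta=\tau[c,\zeta]$ defines a derivation of $A^!$. Explicitly $D_c\xi_i=[c,\xi_{i+1}]$, where $\xi_i=0$ for $i>m$. We have $[\partial_i,D_c]=D_{\partial_ic}$.

\begin{lemma}\label{outer}
Let $l\ge6$ be even. Let $c\in S^p\fl$, with $p<l/2$, be a linear combination of the words $\eta^a\xi_2\eta^b$ of length $l$. If $[c,\xi_0]=0$ and $D_c$ is inner then $c=0$.
\end{lemma}

\begin{proof}
Write $D_c=\ad g$ with $g$ of length $l$. Since $\partial_0c=\partial_mc=0$, the elements $\partial_0g$ and $\partial_mg$ are central, hence zero. So $g\in F$. Therefore $[c,\xi_3]=[g,\xi_2]$ is a combination of words in $F$ which begin or end with $\xi_2$.

Let $a,b\ge1$. If $m\ge4$, inspection of the word $\eta^a\xi_2\eta^b\xi_3$ shows that $\eta^a\xi_2\eta^b$ does not occur in $c$. If $m=3$ then $[\xi_3,\eta]=-\xi_2^2$ and $[\xi_3,\xi_2]=0$. As $a+b\ge5$ we have $a\ge3$ or $b\ge3$. For $a\ge3$ we reach the same conclusion from the word $\eta\xi_2^2\eta^{a-2}\xi_2\eta^b$, and the case $b\ge3$ is symmetric.

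Thus $c=\alpha\eta^{l-1}\xi_2+\beta\xi_2\eta^{l-1}$. The condition $[\xi_0,c]=0$ forces $\alpha=\beta$. Then $c=\alpha[\eta^{l-1},\xi_2]\in S^{l/2}\fl$, so $c=0$.
\end{proof}

For odd $n$ put $\delta_n=D_{\eta^n}$. This derivation has length $n$, defect one and Hodge degree $(n-1)/2$, and it commutes with $\partial_0$. The next lemma says that it admits no corrections.

\begin{lemma}\label{rigid}
Let $n\ge1$ be odd. Let $E\in\mathfrak o$ have length $n$, defect one and Hodge degree $p-1\le(n-1)/2-2$. If $[\partial_0,E]=0$ in $\mathfrak o$ then $E=0$.
\end{lemma}

\begin{proof}
If $n\le3$ then $p\le0$ and there is nothing to prove. Otherwise represent $E$ by a homogeneous derivation. The element $E\zeta$ commutes with $\zeta$. By \eqref{exact} we have
\[
E\zeta=\Bigl[\sum_{i\ge0}c_i\tau^i,\zeta\Bigr],
\]
with $c_i\in S^p\fl$ of length $n$ and defect $1-i$. The basis of $A^!$ shows that $c_i=0$ for $i>2$ and that $c_2\in k\xi_0\eta^{n-1}$. By \eqref{pure} we get $c_2=0$. So $[c_1,\xi_0]=0$, and $E=D_{c_1}$ in $\mathfrak o$.

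Having defect zero, $c_1$ is a combination of $\eta^n$ and the words $\xi_0\eta^a\xi_2\eta^b$. The derivation $D_{\partial_0c_1}$ is inner, and $\partial_0c_1\in S^{p-1}\fl$. Hence $\partial_0c_1=0$: for $n\ge7$ this is Lemma \ref{outer}, and for $n=5$ it holds because $p-1\le0$. Thus $c_1\in k\eta^n$, and $c_1=0$ by \eqref{pure}.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{nograding}
The Lie algebra $\mathfrak o$ has no filtered derivation which preserves length and defect and acts on $\gr\mathfrak o$ as multiplication by the Hodge degree.
\end{proposition}

\begin{proof}
Let $\theta$ be such a derivation. Conjugation by the antipode of $U\fl$ is an automorphism of $\mathfrak o$ which acts by $(-1)^q$ in Hodge degree $q$. After averaging we may assume that $\theta$ commutes with it. The eigenspaces of $\theta$ form a Lie algebra grading which splits the Hodge filtration.

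The element $\partial_0$ is an eigenvector. Let $\delta'_n$ be the eigenvector with leading term $\delta_n$. Then $[\partial_0,\delta'_n]$ lies in an eigenspace and its leading term vanishes, so it is zero. Lemma \ref{rigid} applies to each Hodge component of $\delta'_n-\delta_n$, and shows that $\delta'_n=\delta_n$. Therefore
\[
\Theta=[\delta_1,\delta_9]-4[\delta_3,\delta_7]+3[\delta_5,\delta_5]
\]
satisfies $\theta\Theta=4\Theta$.

We now compute $\Theta$. For odd $a,b$ we have
\[
[\delta_a,\delta_b]\xi_i=[\delta_a(\eta^b)+\delta_b(\eta^a),\xi_{i+1}]-2[\eta^{a+b},\xi_{i+2}].
\]
If $x$ and $y$ denote left and right multiplication by $\eta$, then
\[
\delta_a(\eta^b)=\frac{(x^a+y^a)(x^b+y^b)}{x+y}\,\xi_2.
\]
The coefficients $1,-4,3$ add up to zero. Hence $\Theta=D_c$ with
\[
c=\frac{2xy(x^2-y^2)^4}{x+y}\,\xi_2=2(\eta^2z\eta-\eta z\eta^2),\qquad z=(\ad\eta^2)^3\xi_2.
\]
Here $z$ is a nonzero odd element of $\fl$ commuting with $\xi_0$. So $c\in S^{\le3}\fl$, and its component in $S^3\fl$ is $-4$ times the symmetric product of $\eta^2$, $\eta$ and $z$. This component is nonzero, and by Lemma \ref{outer} it defines a nonzero element of $\mathfrak o$. Thus $\Theta\ne0$ and its leading term has Hodge degree $2$. This contradicts $\theta\Theta=4\Theta$.
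\end{proof}

\section{The global case}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We start with the canonical splitting on the smooth locus and add the singular points one at a time. Suppose that it has been extended to an open set $X'$, and let $x\notin X'$ be a singular point. Choose an \'etale neighborhood $W\to X'\cup\{x\}$ which is also \'etale over the corresponding cone. After shrinking, $W$ has a single singular point $w$, which is the only point over $x$.

Theorem \ref{local} gives a splitting on $W$. On $W\times_XX'=W\setminus\{w\}$ it is equivalent to the given one, since both are canonical there. By descent for the elementary Nisnevich square formed by $X'$ and $W$, the two glue to a splitting on $X'\cup\{x\}$. The assertion about the HKR map can be checked \'etale locally, where it is part of Theorem \ref{local}.

(2) If $d=2$ then $Y=\mathbb P^1$, so every singular point $x$ is of type (b). Let $A$ be as in \S\ref{surfaces}. The stalk at $x$ of the cohomology of $\Dp_X$ is $\HH^*(A)\otimes_A\cO^h_{X,x}$. It lies between $\HH^*(A)$ and the product of the eigenspaces of the diagonal torus in $\HH^*(A)$.

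A splitting on $X$ would give a filtered derivation of the bracket on this stalk, acting on the associated graded by the Hodge degree. Restrict it to $\HH^*(A)$ and take the component which preserves the eigenspaces of the torus. This is a derivation of $\HH^*(A)$ with the same property, and it preserves $\mathfrak o$. That is impossible by Proposition \ref{nograding}.
\end{proof}

\end{document}
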